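\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\Z/2\Z\times\Z/6\Z}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Torsion $\TT$ and rank $4$]{Infinitely many elliptic curves with torsion group $\TT$ and rank at least $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05}

\begin{abstract}
We construct infinitely many elliptic curves over $\Q$ with torsion group $\TT$ and rank at least $4$. They form an explicit family whose base is an elliptic curve of positive rank.

The previous bound for this torsion group was $3$, due to Dujella and Peral. It is also the largest rank that should occur infinitely often according to the heuristic of Park, Poonen, Voight and Wood, so that prediction fails for this group.
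\end{abstract}

\maketitle

\section{Introduction}

Families of elliptic curves with a given torsion group and large rank are usually built in steps. One starts from the universal curve with that torsion and chooses an $x$-coordinate which gives a point as soon as some quadratic polynomial in the parameter is a square. Each such condition replaces the parameter curve by a double cover. By Faltings' theorem the process has to stop before the genus exceeds $1$. In particular at most three independent square roots of functions of the original parameter can be adjoined, and each of them normally contributes one point.

For the group $\TT$ the universal curve has rank $0$. Curves of rank at least $1$ over $\Q(u)$ are due to Campbell, Kulesz, Lecacheux, Dujella, Rabarison and Woo; references are given in \cite{DKP}. Dujella and Peral \cite{DP1} reached rank $2$ over $\Q(u)$, and rank at least $3$ for infinitely many curves over $\Q$, both for this group and for $\Z/8\Z$. Further constructions with the same ranks are in MacLeod \cite{ML} and in Dujella, Kazalicki and Peral \cite{DKP}. Recently Dujella and Peral \cite{DP2} examined a catalogue of $42$ quadratic conditions and enlarged the list of rank $2$ curves over $\Q(u)$ with torsion $\TT$ to nine. To our knowledge the bound $3$ for infinite families has not been improved since \cite{DP1}. Records of this kind are collected in \cite{Du}.

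There was a reason to think that $3$ is best possible. The heuristic of Park, Poonen, Voight and Wood \cite{PPVW} predicts that only finitely many curves with this torsion group have rank greater than $3$; see also \cite[\S1.3]{DKP}. We show that there are infinitely many.

\begin{theorem}\label{main}
The curve
\[
C:\quad t^2=4u^4-10u^3+7u^2-60u+144
\]
has infinitely many rational points. For $(u,t)\in C(\Q)$ put
\begin{equation}\label{zu}
z=\frac{-3u(u-4)(2u-3)}{u^4-4u^3+10u^2-24u+36}.
\end{equation}
For all but finitely many of these points,
\[
E_z:\quad y^2=(x+z^2)\bigl(x+(z-1)^2\bigr)\bigl(x+z^2(z-1)^2\bigr)
\]
is an elliptic curve over $\Q$ with torsion group $\TT$ and rank at least $4$. These curves have infinitely many distinct $j$-invariants, and the number of their isomorphism classes of naive height at most $H$ is $\gg(\log H)^{1/2}$ as $H\to\infty$.
\end{theorem}

The construction obtains four points from three square roots. The quadratic conditions that we use are known ones, and over $\Q(u)$ the curve $E_z$ is the rank $2$ curve of \cite[\S8.2]{DKP}, called $U_2$ in \cite{DP2}. The new ingredient is a fourth point. Its condition is a quartic which is, up to a square, the product of two of the three quadratics, so it requires no further cover.

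Two other ideas are taken from earlier work. We impose a condition together with its image under an involution, as in the doubling used by Jaswal \cite{Ja} and by Dujella and Peral \cite{DP3}. We prove independence by attaching the points to different characters of a multiquadratic extension, a standard argument found for instance in \cite{RS}, \cite{DP2} and \cite{DP3}.

The theorem concerns one of the two torsion groups of \cite{DP1}. We have not found a rank $4$ family for $\Z/8\Z$, nor a curve of rank $3$ over $\Q(u)$ for either group.

Section~\ref{model} fixes the model, and Section~\ref{conditions} lists the four conditions. Theorem~\ref{main} is proved in Section~\ref{rankfour}. In Section~\ref{example} we treat one member of the family and verify by a different method that its four points are independent. All the computations can be checked by hand.

\section{Torsion group}\label{model}

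Let $K=\Q(z)$, and let $E$ be the curve $y^2=F(x)$ over $K$, where
\[
F(x)=(x+z^2)\bigl(x+(z-1)^2\bigr)\bigl(x+z^2(z-1)^2\bigr).
\]
Up to sign, the differences of the roots of $F$ are
\[
2z-1,\qquad z^3(z-2),\qquad (z-1)^3(z+1).
\]
So for a rational value $z\notin\{0,\pm1,2,\tfrac12\}$ the fibre $E_z$ is an elliptic curve with three rational points of order $2$. At $z=\frac12$ the cubic has a double root which is not triple. Hence the $j$-invariant of $E$ has a pole there, and it is not constant.

With $n=z(z-1)$ we have
\begin{equation}\label{three}
F(x)=(x+n^2)\bigl(x^2+(2n+1)x+n^2\bigr)=x^3+\bigl((n+1)x+n^2\bigr)^2.
\end{equation}
The line $y=(n+1)x+n^2$ therefore meets the curve three times at $T=(0,n^2)$, and $T$ has order $3$. Thus $E(K)$ contains $\TT$, and so does $E_z(\Q)$ for every smooth rational fibre. No group in Mazur's list \cite{Ma} contains $\TT$ properly, so
\begin{equation}\label{tors}
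E_z(\Q)_{\rm tors}\cong\TT\qquad\text{for all } z\in\Q\setminus\{0,\pm1,2,\tfrac12\}.
\end{equation}

\begin{rem}
The substitution $k=2z-1$, $X=16(x+n^2)$, $Y=64y$ turns $E$ into
\[
Y^2=X\bigl(X-(k-1)^3(k+3)\bigr)\bigl(X-(k+1)^3(k-3)\bigr).
\]
This is the form of the universal curve used in \cite{DP2}, where it is also compared with the model of \cite{DP1}.
\end{rem}

\section{Conditions for new points}\label{conditions}

We give polynomials $x_i,f_i,g_i\in\Q[z]$, for $i=1,\dots,4$, such that
\begin{equation}\label{key}
F(x_i)=f_i\,g_i^2 .
\end{equation}
Then $x_i$ is the $x$-coordinate of a point whenever $f_i$ is a square.

\subsection{Three quadratic conditions}
Put
\begin{align*}
x_1&=-4z^2(z-1)^2, & f_1&=3(3-2z)(1+2z),\\
x_2&=\tfrac14z^2(z-1)(2z+7), & f_2&=3(1+2z)(z+3),\\
x_3&=\tfrac14z(z-1)^2(2z-9), & f_3&=3(3-2z)(4-z).
\end{align*}
The involution $z\mapsto1-z$ preserves $F$ and the first line, and it exchanges the other two lines. The three factors of $F$ take the values
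\begin{align*}
x_1+z^2&=z^2(2z-1)(3-2z),\\
x_1+(z-1)^2&=-(z-1)^2(2z-1)(2z+1),\\
x_1+z^2(z-1)^2&=-3z^2(z-1)^2,\displaybreak[1]\\[1ex]
x_2+z^2&=\tfrac14z^2(2z-1)(z+3),\\
x_2+(z-1)^2&=\tfrac14(z-1)(2z-1)(z+2)^2,\\
x_2+z^2(z-1)^2&=\tfrac34z^2(z-1)(2z+1),\displaybreak[1]\\[1ex]
x_3+z^2&=\tfrac14z(2z-1)(z-3)^2,\\
x_3+(z-1)^2&=\tfrac14(z-1)^2(2z-1)(z-4),\\
x_3+z^2(z-1)^2&=\tfrac34z(z-1)^2(2z-3).
\end{align*}
Multiplying, we obtain \eqref{key} with
\begin{align*}
g_1&=z^2(z-1)^2(2z-1),\\
g_2&=\tfrac18z^2(z-1)(2z-1)(z+2),\\
g_3&=\tfrac18z(z-1)^2(2z-1)(z-3).
\end{align*}

\subsection{A quartic condition}
By \eqref{three}, for any constant $\lambda$ we have
\[
F(\lambda n)=n^2(n+\lambda)\bigl((\lambda+1)^2n+\lambda\bigr).
\]
In general this gives a condition of degree $4$ in $z$. We take $\lambda=-\frac34$, that is,
\[
x_4=-\tfrac34z(z-1).
\]
Then
\begin{align*}
x_4+z^2&=\tfrac14z(z+3),\\
x_4+(z-1)^2&=\tfrac14(z-1)(z-4),\\
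x_4+z^2(z-1)^2&=\tfrac14z(z-1)(2z-3)(2z+1),
\end{align*}
so \eqref{key} holds with $g_4=\frac18z(z-1)$ and
\begin{equation}\label{product}
f_4=(3-2z)(1+2z)(z+3)(4-z)=\tfrac19f_2f_3 .
\end{equation}
The constant $\frac19$ is a square. Consequently $f_4$ is a square whenever $f_2$ and $f_3$ are.

\section{Rank $4$ for the torsion group $\TT$}\label{rankfour}

\subsection{Solving the four conditions}
Let
\begin{gather*}
a=u^2-6,\qquad b=u^2-8u+6,\qquad d=u^2-3u+6,\\
p=-6u^3+33u^2-36u,\qquad q=u^4-4u^3+10u^2-24u+36,\\
h=4u^4-10u^3+7u^2-60u+144.
\end{gather*}
Then \eqref{zu} reads $z=p/q$, and $C$ is the curve $t^2=h$. Expanding, we find
\[
3q-2p=3a^2,\qquad q+2p=b^2,\qquad p+3q=3d^2,\qquad 4q-p=h.
\]
We regard $K$ as a subfield of $L=\Q(C)=\Q(u,t)$ by means of \eqref{zu}. In $L$ these identities become
\[
3-2z=\frac{3a^2}{q},\qquad 1+2z=\frac{b^2}{q},\qquad z+3=\frac{3d^2}{q},\qquad 4-z=\frac{t^2}{q}.
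\]
Together with \eqref{product} they give $f_i=r_i^2$, where
\[
r_1=\frac{3ab}{q},\qquad r_2=\frac{3bd}{q},\qquad r_3=\frac{3at}{q},\qquad r_4=\frac{r_2r_3}{3}.
\]
By \eqref{key} we have four points
\[
P_i=(x_i,\;g_ir_i)\in E(L),\qquad i=1,\dots,4 .
\]
The first two are defined over $\Q(u)$. The other two appear together when $t$ is adjoined.

\subsection{The base curve}
From now on $C$ denotes the smooth projective model of $t^2=h$.

\begin{lemma}\label{base}
With $(0,12)$ as origin, $C$ is an elliptic curve of positive rank over $\Q$.
\end{lemma}

\begin{proof}
With $s=u+6/u$ we have $h=u^2(4s^2-10s-41)$. The two roots $s=(5\pm3\sqrt{21})/4$ are distinct and satisfy $s^2\ne24$. So $h$ has four distinct roots, and $C$ has genus $1$.

Put $\xi=(2z-1)^2$ and $\eta=2(2z-1)r_4$. Since
\[
\xi-4=(2z-3)(2z+1),\qquad \xi-49=4(z-4)(z+3),
\]
the functions $\xi,\eta\in L$ define a nonconstant morphism over $\Q$ from $C$ to the elliptic curve
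\[
J:\quad \eta^2=\xi(\xi-4)(\xi-49).
\]
After a translation by a rational point this morphism is an isogeny, so $C$ and $J$ have the same rank. The point $(1,12)$ lies on $J$, and the $\xi$-coordinate of its double is
\[
\frac{(1-196)^2}{4\cdot12^2}=\frac{4225}{64}.
\]
This is not an integer, so $(1,12)$ has infinite order by the Nagell--Lutz theorem.
\end{proof}

\subsection{Independence of the four points}

\begin{proposition}\label{indep}
The torsion group of $E(L)$ is $\TT$, and $P_1,P_2,P_3,P_4$ are linearly independent over $\Z$.
\end{proposition}

\begin{proof}
At the point $(u,t)=(7,79)$ of $C$ we have $z=-693/1387$, so $E$ has good reduction there. The residue field is $\Q$, of characteristic $0$, and hence reduction is injective on torsion. By \eqref{tors}, $E(L)_{\rm tors}$ has at most $12$ elements. It is therefore the subgroup $\TT$ of $E(K)$ found in Section~\ref{model}.

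The polynomials $f_1,f_2,f_3$ are independent in $K^\times/K^{\times2}$. Indeed, all three are squarefree and nonconstant, only $f_3$ vanishes at $4$, and only $f_2$ vanishes at $-3$. So $K(r_1,r_2,r_3)$ has degree $8$ over $K$. On the other hand $[L:K]\le 2\cdot4$ by \eqref{zu}. Thus $L=K(r_1,r_2,r_3)$ is Galois over $K$ with group $G\cong(\Z/2\Z)^3$.

Define $\chi_i:G\to\{\pm1\}$ by $\sigma(r_i)=\chi_i(\sigma)r_i$. Then $\chi_1,\chi_2,\chi_3$ form a basis of the character group of $G$, and $\chi_4=\chi_2\chi_3$. Hence the four characters are distinct and nontrivial. As $x_i$ and $g_i$ lie in $K$,
\[
\sigma(P_i)=\chi_i(\sigma)P_i\qquad(\sigma\in G).
\]
The coordinate $g_ir_i$ does not lie in $K$, whereas all torsion points of $E(L)$ are defined over $K$. So each $P_i$ has infinite order.

Suppose that $\sum_i m_iP_i=O$ with $m_i\in\Z$. Apply $\sum_{\sigma\in G}\chi_j(\sigma)\sigma$ to this relation. By orthogonality of characters we get $8m_jP_j=O$, and so $m_j=0$ for every $j$.
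\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We use Silverman's specialization theorem (\cite[Theorem~C]{Si1}, \cite[Theorem~III.11.4]{Si2}) in the following form. Let $C$ be a smooth projective geometrically irreducible curve over $\Q$, and let $E$ be an elliptic curve over $\Q(C)$ with nonconstant $j$-invariant. Then for all but finitely many $R\in C(\Q)$ the fibre $E_R$ is smooth and the specialization homomorphism $E(\Q(C))\to E_R(\Q)$ is injective.

By Lemma~\ref{base}, $C(\Q)$ is infinite. The $j$-invariant of $E$ is a nonconstant function of $z$, hence a nonconstant function on $C$. Proposition~\ref{indep} and the specialization theorem show that $E_{z(R)}(\Q)$ has rank at least $4$ for all but finitely many $R\in C(\Q)$. Its torsion group is given by \eqref{tors}. A nonconstant function on $C$ takes each value a bounded number of times, so infinitely many $j$-invariants occur.

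It remains to count the curves. The naive height of an elliptic curve over $\Q$ is the least value of $\max(4|A|^3,27B^2)$ over its models $y^2=x^3+Ax+B$ with $A,B\in\Z$. Fix $R\in C(\Q)$ of infinite order. The canonical height on $C$ is a quadratic form, so the logarithmic height of the rational number $z(mR)$ is $O(m^2)$. The curve $E_z$ has a short Weierstrass model whose coefficients are fixed polynomials in $z$. Clearing denominators, we see that the naive height of $E_{z(mR)}$ is at most $\exp(cm^2)$, for a constant $c>0$ and all $m\ge1$ with smooth fibre. Now let $m$ range over $1\le m\le(c^{-1}\log H)^{1/2}$. A bounded number of these values are exceptional, and each isomorphism class arises a bounded number of times. This gives $\gg(\log H)^{1/2}$ classes.
\qed

\begin{rem}
The family is very sparse. It contradicts the finiteness predicted in \cite{PPVW} for this torsion group, but it is compatible with the weaker prediction that at most $H^{o(1)}$ such curves of height at most $H$ have rank greater than $3$.
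\end{rem}

\section{An example}\label{example}

The specialization theorem, as stated above, does not say which points of $C$ are exceptional. We check directly that the four points stay independent at $(u,t)=(7,79)$, where $z=-693/1387$. Since specialization is a homomorphism, this also gives a second proof of their independence over $L$.

Here
\[
|r_1|=\frac{129}{1387},\qquad |r_2|=\frac{102}{1387},\qquad |r_3|=\frac{10191}{1387},\qquad |r_4|=\frac{346494}{1387^2}.
\]
Let $Q_i=(x_i,g_i|r_i|)\in E_z(\Q)$, which is the specialization of $P_i$ or of $-P_i$. For a curve of the form \eqref{three}, descent by $3$-isogeny gives a homomorphism
\[
\alpha:E_z(\Q)\longrightarrow\Q^\times/\Q^{\times3}
\]
with $\alpha(x,y)=y+(n+1)x+n^2$ at every affine point other than $-T$; see \cite{CP}. The values of this function, multiplied by the cube $1387^6$, are listed below. The last column shows the exponents of $5,7,13,19,73$ modulo $3$.

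\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clc}
\toprule
Point & $1387^6\,\bigl(y+(n+1)x+n^2\bigr)$ & Exponents\\
\midrule
$Q_1$ & $-2^{25}\cdot3^5\cdot5^2\cdot7^2\cdot11^4\cdot13^2$ & $(2,2,2,0,0)$\\
$Q_2$ & $-2^{5}\cdot3^7\cdot5\cdot7^2\cdot11^4\cdot13^2\cdot41^3$ & $(1,2,2,0,0)$\\
$Q_3$ & $-2^{15}\cdot3^4\cdot5^2\cdot7^2\cdot11\cdot13^4\cdot23^3$ & $(2,2,1,0,0)$\\
$Q_4$ & $-2^{5}\cdot3^3\cdot5^2\cdot7\cdot11\cdot13^2\cdot19^2\cdot73^4$ & $(2,1,2,2,1)$\\
$T$ & $\phantom{-}2^{11}\cdot3^4\cdot5^2\cdot7^2\cdot11^2\cdot13^2\cdot19^2\cdot73^2$ & $(2,2,2,2,2)$\\
\bottomrule
\end{tabular}
\end{center}

The matrix of exponents is block triangular with determinant $-4$, so the five classes are independent over $\Z/3\Z$. Suppose that the $Q_i$ satisfy a nontrivial relation. Dividing its coefficients by a power of $3$, we get a torsion point $\sum m_iQ_i$ with some $m_i$ prime to $3$. By \eqref{tors} the image under $\alpha$ of the torsion group is generated by $\alpha(T)$, and this contradicts the independence of the five classes.

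Hence the $Q_i$ are independent. After scaling $x$ by $1387^4$, we conclude that
\[
y^2=\bigl(x+(693\cdot1387)^2\bigr)\bigl(x+(1387\cdot2080)^2\bigr)\bigl(x+(693\cdot2080)^2\bigr)
\]
has torsion group $\TT$ and rank at least $4$.

\end{document}
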